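\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb,bbm,enumitem,epigraph}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\Hm}{\operatorname{H}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catM}{\mathscr{M}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbone}{\mathbbm{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
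\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integral endotrivial complexes from a single idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C10, 20J05, 18G80}
\keywords{Permutation modules, endotrivial complex, Picard group, Borel--Smith function}

\begin{abstract}
We give a short, elementary proof of the theorem of G\'omez and Miller which computes the Picard group of the bounded homotopy category of permutation modules for a finite group over a connected Noetherian ring. The required invertible complexes are cut out by an explicit idempotent $2\times 2$ matrix, which replaces both tensor-triangular gluing and $\infty$-categorical descent. We also determine the exact image of the h-mark homomorphism. It involves a parity condition at the prime $2$ that is missing from the original account.
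\end{abstract}

\maketitle

\epigraph{\textit{Simplify, simplify.}}{Henry David Thoreau, \textit{Walden}}

\section*{Introduction}

Let $G$ be a finite group and $R$ a commutative ring. The direct summands of finitely generated permutation $RG$-modules are called \emph{$\natural$-permutation modules}, and their bounded homotopy category is denoted by $\catK(G;R)$. Its invertible objects are the \emph{endotrivial complexes}. Over a field of characteristic $p$, where the geometry of this category was worked out by Balmer--Gallauer \cite{BG25}, the endotrivial complexes were classified by Miller \cite{Mil24,Mil25a,Mil25b}. His invariant is the \emph{h-mark function}, which records for each $p$-subgroup the degree in which the Brauer quotient has homology. The functions that occur are the Borel--Smith functions.

G\'omez and Miller \cite{GM26} extended the classification to Noetherian rings. Here there is one Borel--Smith function for each prime $p$ dividing $|G|$ and each connected component of $\Spec(R/p)$. Write $\CF_b^{gl}(G;R)$ for the group of such tuples with a common value at the trivial subgroup (Definition~\ref{def:glued}). Write $\catM(G;R)$ for the group of characters $\varphi\colon G\to R^\times$ whose rank one module $R_\varphi$ is $\natural$-permutation. Our purpose is to give a simpler proof of their main result, \cite[Theorem A]{GM26}.

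\begin{introthm}[Theorem~\ref{thm:main}, Proposition~\ref{prop:characters}]\label{thm:A}
For a finite group $G$ and a connected commutative Noetherian ring $R$, there is an isomorphism
\[
\Pic(\catK(G;R))\cong \Pic(R)\times\CF_b^{gl}(G;R)\times\catM(G;R).
\]
The last factor is finite, and consists of the characters whose order is a unit in $R$. The group $\Pic(\catK(G;R))$ is finitely generated exactly when $\Pic(R)$ is.
\end{introthm}

\subsection*{Realizing h-marks}
The difficulty is to construct endotrivials with prescribed h-marks. In \cite{GM26} this is done in two stages. For $p$-groups, representation spheres are glued over an open cover of the Balmer spectrum by the method of Balmer--Favi \cite{BF07}. For general groups, the big derived category of permutation modules is written as a limit of $\infty$-categories, and the resulting spectral sequence is controlled by proving that an orbit category is contractible.

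We do both stages at once, inside $\catK(G;R)$. Let $y$ be induced from the chain complex of a virtual representation sphere of a Sylow subgroup. The endotrivial we want is the image of an idempotent
\[
\begin{pmatrix} a\,t & c\,i\\ r & b\end{pmatrix}\in\End(y\oplus\bbone),
\]
where $t,i,r$ are obtained from transfers and $a,b,c\in R$ select a component of $\Spec(R/p)$. Everything else follows from orbit counting and one lemma on split epimorphisms.

We import two theorems about $p$-groups, both also used in \cite{GM26} and stated as Theorem~\ref{thm:input}. Over a field, h-marks satisfy the Borel--Smith conditions, and Borel--Smith functions come from virtual real representations. No result of \cite{GM26} is used.

\subsection*{A parity condition}
Our proof also identifies the image of the h-mark homomorphism $h$. Let $\CF_b^{par}(G;R)\leq\CF_b^{gl}(G;R)$ consist of the tuples in which the functions attached to the components of $\Spec(R/2)$ agree modulo $2$ on every cyclic $2$-subgroup.

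\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:B}
For $G$ and $R$ as in Theorem~\ref{thm:A}, there is a split exact sequence
\[
0\to\Pic(R)\times\catM(G;R)\to\Pic(\catK(G;R))\xrightarrow{h}\CF_b^{par}(G;R)\to0.
\]
We have $\CF_b^{par}(G;R)=\CF_b^{gl}(G;R)$ if and only if $\Spec(R/2)$ has at most one component or $G$ has no subgroup of index $2$.
\end{introthm}

In \cite[Theorem H and Section 10]{GM26}, $h$ is asserted to map onto $\CF_b^{gl}(G;R)$ in all cases. This is false for $G=C_2$ and a quadratic ring; see Example~\ref{ex:counter}. Theorem~\ref{thm:A} is unaffected, because the two groups of tuples are free abelian of the same finite rank.

\subsection*{Earlier ideas}
The invariants, and the use of representation spheres, are those of \cite{Mil24,Mil25b,GM26}. Over a field, Lemma~\ref{lem:detect} is due to Bouc \cite{Bou98} and Miller \cite{Mil24}. For versions over rings, including G\'omez's fiberwise conservativity theorem, see \cite{GM26}. Computing the endomorphisms of an induced complex on homology is a technique from the theory of Rickard's endosplit resolutions \cite[Section 7]{Ric96}. Over a field, Miller \cite{Mil25a} passes from a Sylow subgroup to $G$ by taking a summand of an induced complex. Our matrix is modeled on the classical idempotent that presents a line bundle trivialized on two principal open sets.

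\subsection*{Conventions}
Throughout, $G$ is a finite group and $R$ is a commutative Noetherian ring which is \emph{connected}, meaning that $\Spec(R)$ is nonempty and connected. The residue field at $\frakp\in\Spec(R)$ is $k(\frakp)$, and we view $\Spec(R/p)$ as a subset of $\Spec(R)$. Complexes are graded homologically, and $\bbone=R[0]$. A $0$-subgroup means the trivial subgroup.

\section{Permutation modules}\label{sec:perm}

We begin by showing that Brauer quotients over the residue fields detect everything we need. The category $\catK(G;R)$ is tensor-triangulated under $\otimes_R$, with duals $x^*=\Hom_R(x,R)$. Idempotents split in it \cite[Theorem 2.8]{BS01}.

\begin{recollection}[cf.\ \cite{Bro85}]\label{rec:brauer}
Let $A$ be a commutative ring, $M$ and $N$ be $\natural$-permutation $AG$-modules, and $H\leq G$.
\begin{enumerate}
\item The fixed points $M^H$ are a direct summand of the $A$-module $M$, and their formation commutes with base change.
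\item Suppose that $pA=0$ and $H$ is a $p$-group. The \emph{Brauer quotient}
\[
M(H)=M^H\Big/\sum_{K<H}\tr_K^H(M^K)
\]
is a finitely generated projective $A$-module, and its formation commutes with base change. The natural map $M(H)\otimes N(H)\to(M\otimes N)(H)$ is an isomorphism.
\end{enumerate}
Indeed, for a finite $G$-set $X$ the orbit sums form a basis of $(AX)^H$, and in (b) this basis gives $(AX)(H)\cong A(X^H)$. This proves the statements for permutation modules, and they pass to summands by naturality.
\end{recollection}

\begin{notation}
A \emph{test pair} $(\frakp,H)$ consists of a prime $\frakp\in\Spec(R)$ and a $p$-subgroup $H\leq G$, where $p\geq0$ is the characteristic of $k(\frakp)$. Put
\[
\Psi^H_\frakp(x)=(k(\frakp)\otimes_Rx)(H),
\]
computed degreewise, with $M(1)=M$. This is a tensor-triangulated functor from $\catK(G;R)$ to the homotopy category of complexes of $k(\frakp)$-vector spaces. In particular it preserves duals.
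\end{notation}

\begin{lemma}\label{lem:split}
A map $\delta\colon M\to N$ of $\natural$-permutation $RG$-modules is a split epimorphism if $\Psi^H_\frakp(\delta)$ is surjective for every test pair.
\end{lemma}

\begin{proof}
We claim that $M^H\to N^H$ is onto for every $H\leq G$. By Recollection~\ref{rec:brauer}(a) and Nakayama's lemma, we may assume that $R$ is a field, say of characteristic $p\geq0$. If $H$ is a $p$-group, then by induction on $|H|$ the image contains $\tr_K^H(N^K)$ for all $K<H$. It also maps onto $N(H)$, so it is all of $N^H$. For general $H$ with Sylow $p$-subgroup $Q$, use $N^H=\tr_Q^H(N^Q)$.

The claim says that $\Hom_{RG}(T,\delta)$ is onto for $T=R(G/H)$. Hence it is onto for every $\natural$-permutation module $T$. Take $T=N$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $x\in\catK(G;R)$, and let $(\frakp,H)$ range over all test pairs.
\begin{enumerate}
\item If every $\Psi^H_\frakp(x)$ is acyclic, then $x=0$.
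\item If every $\Psi^H_\frakp(x)$ has homology only in degree $0$, then $x\cong M[0]$ for a $\natural$-permutation module $M$.
\item The complex $x$ is endotrivial if and only if every $\Psi^H_\frakp(x)$ has one-dimensional total homology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_n$ be the lowest nonzero term of $x$. If every $\Psi^H_\frakp(x)$ is exact in degree $n$, then $x_{n+1}\to x_n$ is a split epimorphism by Lemma~\ref{lem:split}. We may then discard a contractible summand $x_n\xrightarrow{=}x_n$. Repeating this proves (a). In (b) it leaves a complex in degrees $\geq0$, and the same procedure applied to the dual leaves only a term in degree $0$.

In (c), the condition says that each $\Psi^H_\frakp(x)$ is invertible, so it is necessary. For sufficiency, apply (a) to the cone of the evaluation $x^*\otimes x\to\bbone$.
\end{proof}

\section{Endotrivial complexes and h-marks}\label{sec:marks}

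Next we define the h-mark homomorphism, compute its kernel, and bound its image.

\begin{definition}
The \emph{h-mark} $h_\frakp(x)(H)$ of an endotrivial $x$ at a test pair $(\frakp,H)$ is the degree in which $\Psi^H_\frakp(x)$ has homology. It depends only on the conjugacy class of $H$, and it is additive under tensor products.
\end{definition}

\begin{example}\label{ex:spheres}
Let $V$ be a real representation of $G$. Its one-point compactification $S^V$ is a finite $G$-CW-complex, and the reduced cellular chains $\tilde C(S^V;R)$ are permutation modules. Since the Brauer quotient keeps exactly the $H$-fixed cells, we have
\[
\Psi^H_\frakp\big(\tilde C(S^V;R)\big)\cong\tilde C\big(S^{V^H};k(\frakp)\big).
\]
By Lemma~\ref{lem:detect}(c), $\tilde C(S^V;R)$ is endotrivial, with h-marks $H\mapsto\dim V^H$ at every $\frakp$. Its homology is free of rank one, and $g\in G$ acts on it by
\begin{equation}\label{eq:det}
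\det(g|V)=(-1)^{\dim V-\dim V^{\langle g\rangle}}.
\end{equation}
\end{example}

\begin{definition}
For a prime $p$, the group $\CF_b(G,p)$ of \emph{Borel--Smith functions} consists of the conjugation-invariant integer-valued functions $f$ on the $p$-subgroups of $G$ such that, for all $p$-subgroups $S\trianglelefteq T$:
\begin{enumerate}
\item if $p$ is odd and $T/S\cong C_p$, then $f(S)-f(T)$ is even;
\item if $T/S$ is $C_4$ or $Q_8$, and $K/S$ is its subgroup of order $2$, then $f(S)-f(K)$ is divisible by $2$ or by $4$, respectively;
\item if $T/S\cong C_p\times C_p$, then $f(S)-f(T)=\sum_{S<K<T}\big(f(K)-f(T)\big)$.
\end{enumerate}
\end{definition}

These conditions can be checked on a Sylow $p$-subgroup. The following are our two external inputs.

\begin{theorem}\label{thm:input}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item \textup{(Miller; part of \cite[Theorem 4.6]{Mil25b}.)} If $k$ is a field of characteristic $p$, then the h-marks of an endotrivial in $\catK(P;k)$ form a Borel--Smith function.
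\item \textup{(Dotzel--Hamrick \cite{DH81}; see \cite[Theorem III.5.4]{tD87}.)} Every Borel--Smith function on $P$ has the form $H\mapsto\dim V^H-\dim W^H$ for real representations $V$ and $W$ of $P$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{def:glued}
Let $\mathscr Z$ be the finite set of connected components of the spaces $\Spec(R/p)$, for $p$ a prime dividing $|G|$. Write $p_Z$ for the prime belonging to $Z\in\mathscr Z$. Set
\[
\CF_b^{gl}(G;R)=\Big\{(d,(f_Z))\in\bbZ\times\prod_{Z\in\mathscr Z}\CF_b(G,p_Z)\ \Big|\ f_Z(1)=d\text{ for all }Z\Big\}.
\]
The subgroup $\CF_b^{par}(G;R)$ is defined by requiring $f_Z(C)\equiv f_{Z'}(C)\pmod 2$ whenever $p_Z=p_{Z'}=2$ and $C$ is a cyclic $2$-subgroup.
\end{definition}

\begin{proposition}\label{prop:h}
Let $x\in\catK(G;R)$ be endotrivial. The integer $d=h_\frakp(x)(1)$ does not depend on $\frakp\in\Spec(R)$, and the function $f_Z=h_\frakp(x)$ does not depend on $\frakp\in Z$. The assignment $x\mapsto(d,(f_Z))$ is a homomorphism
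\[
h\colon\Pic(\catK(G;R))\to\CF_b^{par}(G;R).
\]
\end{proposition}

\begin{proof}
For a bounded complex of finitely generated projective modules, the primes at which the fiber has homology only in a given degree form an open set. Apply this to $x$ over $R$, and to $(R/p\otimes_Rx)(H)$ over $R/p$, using Recollection~\ref{rec:brauer}(b). It follows that the h-marks are locally constant on $\Spec(R)$ and on $\Spec(R/p)$, respectively. Each $f_Z$ is Borel--Smith by Theorem~\ref{thm:input}(a).

It remains to check parity. Let $2\in\frakp$, put $k=k(\frakp)$, and let $C$ be a cyclic $2$-subgroup. Transitive permutation $kC$-modules are indecomposable, so the Krull--Schmidt theorem gives $k\otimes x_n\cong kX_n$ as $kC$-modules, for some $C$-sets $X_n$. Then $\rk_R(x_n^C)=|X_n/C|$ and $\dim\Psi^{\langle g\rangle}_\frakp(x_n)=|X_n^g|$ for $g\in C$. Burnside's orbit counting lemma yields
\[
\sum_n(-1)^n\rk_R(x_n^C)=\frac1{|C|}\sum_{g\in C}(-1)^{h_\frakp(x)(\langle g\rangle)}.
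\]
The left side does not depend on $\frakp$, since projective modules over a connected ring have constant rank. By induction on $|C|$, neither does $(-1)^{h_\frakp(x)(C)}$.
\end{proof}

\subsection{The kernel}
Note that $h(x)$ records all h-marks of $x$: if $\frakp$ lies in no $Z\in\mathscr Z$, the only test pair at $\frakp$ is $(\frakp,1)$.

\begin{proposition}\label{prop:kernel}
The map $(L,\varphi)\mapsto(L\otimes R_\varphi)[0]$ is an isomorphism from $\Pic(R)\times\catM(G;R)$ onto $\ker(h)$.
\end{proposition}

\begin{proof}
Here $L$ carries the trivial action, so it is $\natural$-permutation. The map is clearly an injective homomorphism into $\ker(h)$. If $h(x)=0$, then $x\cong M[0]$ by Lemma~\ref{lem:detect}(b). The underlying $R$-module $L$ of $M$ is invertible, and $G$ acts through a character $\varphi\colon G\to\operatorname{Aut}_R(L)=R^\times$. Thus $M=L\otimes R_\varphi$, and $R_\varphi\cong L^*\otimes M$ is $\natural$-permutation.
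\end{proof}

\begin{proposition}\label{prop:characters}
The group $\catM(G;R)$ is finite. It consists of those $\varphi\in\Hom(G,R^\times)$ whose order is a unit in $R$.
\end{proposition}

\begin{proof}
Let $\varphi\in\catM(G;R)$. By Recollection~\ref{rec:brauer}(a), $(R_\varphi)^G$ is a summand of $R$, hence is $0$ or $R$, and it commutes with base change. So $\varphi$ is trivial as soon as it is trivial modulo one prime. Thus $\catM(G;R)$ embeds in $\Hom(G,k(\frakp)^\times)$ for every $\frakp$. This is a finite group whose order is nonzero in $k(\frakp)$. Therefore $\catM(G;R)$ is finite, and its order is a unit in $R$.

Conversely, suppose that the order of $\varphi$ is a unit. Then so is $[G:\ker\varphi]$, which has the same prime divisors. Hence $R_\varphi$ is a summand of $R(G/\ker\varphi)$.
\end{proof}

In particular, $h$ is injective when $R=\bbZ$.

\section{Constructing endotrivials}\label{sec:idempotent}

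In this section we fix a prime $p$ dividing $|G|$, a Sylow $p$-subgroup $P$ of index $m$, and a function $f\in\CF_b(G,p)$. We assume that \emph{$f(1)=0$ and $f$ is even on all cyclic $p$-subgroups}. We first work over $\bbZ$.

\begin{construction}
Choose representations $V$ and $W$ for $f|_P$ as in Theorem~\ref{thm:input}(b), and put
\[
u=\tilde C(S^V;\bbZ)\otimes\tilde C(S^W;\bbZ)^*\in\catK(P;\bbZ),\qquad y=\Ind_P^Gu\in\catK(G;\bbZ).
\]
By Example~\ref{ex:spheres}, $u$ is endotrivial with h-marks $f|_P$ at the prime $p$. As a complex of abelian groups, it is homotopy equivalent to $\bbZ[0]$. By \eqref{eq:det} and the assumption on $f$, the group $P$ acts trivially on $\Hm_0(u)=\bbZ$. Hence $\Hm_0(y)=\bbZ(G/P)$. Let $\eta\colon\bbZ\to\bbZ(G/P)$ send $1$ to the sum of all cosets, and let $\varepsilon\colon\bbZ(G/P)\to\bbZ$ be the augmentation, so that $\varepsilon\eta=m$.
\end{construction}

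\begin{lemma}\label{lem:end}
We have $\Res^G_Py\cong u\otimes\bbZ(G/P)$, and
\[
\Hm_0\colon\End_{\catK(G;\bbZ)}(y)\to\End_{\bbZ G}(\bbZ(G/P))
\]
is a ring isomorphism.
\end{lemma}

\begin{proof}
For $g\in G$, put $Q_g=P\cap{}^gP$. The restrictions of $u$ and ${}^gu$ to $Q_g$ have the same h-marks, because $f$ is invariant under $G$-conjugation. They are therefore isomorphic, as $h$ is injective over $\bbZ$. The Mackey and projection formulas give
\[
\Res^G_Py\cong\bigoplus_{g\in[P\backslash G/P]}\Ind_{Q_g}^P\Res^P_{Q_g}u\cong u\otimes\bbZ(G/P).
\]

Let $N$ be a permutation $\bbZ P$-module. Tensoring with the invertible object $u$ is a bijection $\Hom_{\bbZ P}(\bbZ,N)\to\Hom_{\catK(P;\bbZ)}(u,u\otimes N)$, with inverse $\Hm_0$. Hence $\Hm_0$ is a bijection
\[
\Hom_{\catK(P;\bbZ)}(u,\Res^G_Py)\to\Hom_{\bbZ P}(\bbZ,\Res^G_P\Hm_0(y)).
\]
The second claim follows by the adjunction between induction and restriction, which is compatible with homology.
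\end{proof}

\begin{lemma}\label{lem:relations}
There are a power $q>1$ of $p$ and morphisms $t\colon y\to y$, $i\colon\bbone\to y$ and $r\colon y\to\bbone$ in $\catK(G;\bbZ)$ such that $\Hm_0(t)=\eta\varepsilon$, both $i$ and $r$ are divisible by $p$, and
\begin{equation}\label{eq:relations}
t^2=mt,\qquad ti=mi,\qquad rt=mr,\qquad ri=qm,\qquad ir=qt.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:end} there is a unique $t$ with $\Hm_0(t)=\eta\varepsilon$, and it satisfies $t^2=mt$. Choose nonequivariant chain maps $\bbZ[0]\to u$ and $u\to\bbZ[0]$ inducing the identity on $\Hm_0$. Summing their $P$-conjugates gives equivariant chain maps $\alpha\colon\bbZ[0]\to u$ and $\beta\colon u\to\bbZ[0]$, each inducing multiplication by $n=|P|$ on $\Hm_0$. Put
\[
i_0=\Ind_P^G(\alpha)\circ\eta,\qquad r_0=\varepsilon\circ\Ind_P^G(\beta).
\]
These induce $n\eta$ and $n\varepsilon$ on homology. Endomorphisms of $\bbone$ and of $y$ are determined by homology, so $r_0i_0=n^2m$ and $i_0r_0=n^2t$. Consequently
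\[
n^2ti_0=i_0r_0i_0=n^2mi_0,\qquad n^2r_0t=r_0i_0r_0=n^2mr_0.
\]
Take $i=n^2i_0$, $r=n^2r_0$ and $q=n^6$.
\end{proof}

We now extend scalars to $R$, keeping the same notation.

\begin{theorem}\label{thm:realize}
Let $Z$ be a connected component of $\Spec(R/p)$. There is an endotrivial direct summand $x$ of $y\oplus\bbone$ in $\catK(G;R)$ such that $h_\frakp(x)=f$ for $\frakp\in Z$ and $h_\frakp(x)=0$ for all other $\frakp\in\Spec(R)$.
\end{theorem}

\begin{proof}
The set $Z$ is open and closed in $\Spec(R/p)=\Spec(R/q)$, so some idempotent $e\in R/q$ is $1$ on $Z$ and $0$ off $Z$. The integer $m$ is a unit in $R/q$. Choose a lift $a\in R$ of $e/m$, and put $b=1-am$. Modulo $q$ we have $ab=e(1-e)/m=0$. Thus, for some $c\in R$,
\[
am+b=1,\qquad ab=qc.
\]
Define
\[
E=\begin{pmatrix}at&ci\\ r&b\end{pmatrix}\in\End_{\catK(G;R)}(y\oplus\bbone).
\]
By \eqref{eq:relations},
\[
E^2=\begin{pmatrix}(a^2m+qc)\,t&(am+b)\,ci\\ (am+b)\,r&qcm+b^2\end{pmatrix}=(am+b)E=E.
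\]
Let $x$ be the image of $E$. We compute $k\otimes x$ for each residue field $k=k(\frakp)$.

\emph{Case 1: $p\notin\frakp$.} Then $q$ is invertible in $k$. Over $k$, the morphisms
\[
v=\begin{pmatrix}q^{-1}ai\\ 1\end{pmatrix}\colon\bbone\to y\oplus\bbone,\qquad w=\begin{pmatrix}r&b\end{pmatrix}\colon y\oplus\bbone\to\bbone
\]
satisfy $vw=E$ and $wv=am+b=1$. Hence $k\otimes x\cong\bbone$.

\emph{Case 2: $p\in\frakp$ and $\frakp\notin Z$.} Over $k$ we have $i=0$, $r=0$, $a=0$ and $b=1$. So $E=\operatorname{diag}(0,1)$, and again $k\otimes x\cong\bbone$.

\emph{Case 3: $\frakp\in Z$.} Over $k$ we have $i=0$, $r=0$, $a=1/m$ and $b=0$. So $E=\operatorname{diag}(t/m,0)$, and $k\otimes x$ is a summand of $k\otimes y$. Its homology is the image of $\eta\varepsilon/m$ on $k(G/P)$, which is the trivial module $k$. By Lemma~\ref{lem:end}, $\Res^G_P(k\otimes x)$ is a summand of $u\otimes k(G/P)$. Since $u$ is invertible, this summand has the form $u\otimes N$ for a summand $N$ of the $kP$-module $k(G/P)$. Taking homology shows that $N\cong k$. Thus $\Res^G_P(k\otimes x)\cong k\otimes u$. Every $p$-subgroup $H$ is conjugate into $P$, so $\Psi^H_\frakp(x)$ has one-dimensional homology, in degree $f(H)$.

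By Lemma~\ref{lem:detect}(c), $x$ is endotrivial, and its h-marks are as stated.
\end{proof}

\section{The Picard group of $\catK(G;R)$}\label{sec:final}

For odd $p$, the evenness assumption of Section~\ref{sec:idempotent} follows from $f(1)=0$ and the first Borel--Smith condition. For $p=2$ we arrange it by twisting with the sphere of a sign representation.

\begin{lemma}\label{lem:sign}
Let $f\in\CF_b(G,2)$ with $f(1)=0$. There is a unique character $\chi_f\colon G\to\{\pm1\}$ such that $\chi_f(g)=(-1)^{f(\langle g\rangle)}$ for all $2$-elements $g$.
\end{lemma}

\begin{proof}
On a Sylow $2$-subgroup $P$, the formula defines the character $\det V\cdot\det W$, by Theorem~\ref{thm:input}(b) and \eqref{eq:det}. This character takes equal values on $G$-conjugate elements of $P$. By the focal subgroup theorem \cite[Theorem 7.3.4]{Gor80}, $P\cap[G,G]$ is generated by the quotients of such pairs of elements. So the character factors through $P/(P\cap[G,G])$, which is the $2$-primary component of $G/[G,G]$. It therefore extends uniquely to a character $G\to\{\pm1\}$, and the formula holds for all $2$-elements by conjugation.
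\end{proof}

\begin{example}\label{ex:sign}
Regard a character $\chi\colon G\to\{\pm1\}$ as a real representation, and put $s_\chi=\tilde C(S^\chi;R)[-1]$. Its h-mark at $(\frakp,H)$ is $0$ if $\chi|_H$ is trivial, and $-1$ otherwise. In particular, its h-marks vanish unless $2\in\frakp$. If $2\in\frakp$, then $f=h_\frakp(s_\chi)$ satisfies $\chi_f=\chi$.
\end{example}

\begin{theorem}\label{thm:main}
Theorems~\ref{thm:A} and~\ref{thm:B} hold.
\end{theorem}

\begin{proof}
We first show that every $(d,(f_Z))\in\CF_b^{par}(G;R)$ lies in the image of $h$. Subtracting $h(\bbone[d])$, we may assume that $d=0$. The parity condition says that the characters $\chi_{f_Z}$ with $p_Z=2$ all equal one character $\chi$; take $\chi=1$ if there is no such $Z$. Subtracting $h(s_\chi)$, we may assume that every $f_Z$ is even on cyclic subgroups. Theorem~\ref{thm:realize} now provides an endotrivial $x_Z$ for each pair $(Z,f_Z)$, and
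\[
h\Big(\bigotimes_{Z\in\mathscr Z}x_Z\Big)=(0,(f_Z)).
\]
Together with Propositions~\ref{prop:h} and~\ref{prop:kernel}, this gives the exact sequence of Theorem~\ref{thm:B}. It splits because $\CF_b^{par}(G;R)$ is free abelian of finite rank.

Let $\ell$ be the number of $Z\in\mathscr Z$ with $p_Z=2$. The homomorphism
\[
\CF_b^{gl}(G;R)\to\Hom(G,\{\pm1\})^\ell,\qquad(d,(f_Z))\mapsto(\chi_{f_Z-d})_{p_Z=2},
\]
is onto by Example~\ref{ex:sign}, and $\CF_b^{par}(G;R)$ is the preimage of the diagonal. So $\CF_b^{par}(G;R)$ has finite index in $\CF_b^{gl}(G;R)$, and the index is $1$ exactly when $\ell\leq1$ or $\Hom(G,\{\pm1\})$ is trivial. This completes Theorem~\ref{thm:B}.

A finite index subgroup of a free abelian group of finite rank is isomorphic to the whole group. The isomorphism of Theorem~\ref{thm:A} follows, and its remaining assertions follow from Proposition~\ref{prop:characters}.
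\end{proof}

\begin{remark}
The exact sequence has a canonical splitting. By Lemma~\ref{lem:detect}(b) for the trivial group, an endotrivial $x$ is nonequivariantly a shift of an invertible $R$-module $L$. So its homology is $L\otimes R_\varphi$ for some character $\varphi$, and $x\mapsto(L,\varphi)$ is a homomorphism by the K\"unneth formula. The character $\varphi$ need not lie in $\catM(G;R)$, as $s_\chi$ shows over $\bbZ$. However, by Proposition~\ref{prop:characters}, $\catM(G;R)$ is the product of the primary components of the torsion group $\Hom(G,R^\times)$ at the primes invertible in $R$. Projecting $\varphi$ to this factor gives a retraction onto $\ker(h)$.
\end{remark}

\begin{example}\label{ex:counter}
Let $G=C_2$ and $R=\bbZ[X]/(X^2-X+2)$, a ring which appears in \cite[Section 4]{GM26}. It is a domain with $R/2\cong\bbF_2\times\bbF_2$, so $\mathscr Z$ has two elements $Z$ and $Z'$. The Borel--Smith conditions are vacuous for $C_2$. Hence $(d,f_Z(G),f_{Z'}(G))$ identifies $\CF_b^{gl}(G;R)$ with $\bbZ^3$. The triple $(0,1,0)$ is not in the image of $h$. Indeed, by the formula in the proof of Proposition~\ref{prop:h}, an endotrivial $x$ realizing it would have $\sum_n(-1)^n\rk_R(x_n^G)$ equal to $0$ when computed at $Z$, and equal to $1$ when computed at $Z'$.

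The step that fails in the proof of \cite[Theorem H]{GM26} is the normalization of a local endotrivial to have trivial homology. At the prime $2$ this can require a twist by a sign module, which need not be $\natural$-permutation.
\end{example}

\subsection{Integer coefficients}
We close with the case $R=\bbZ$, which recovers the isomorphism in \cite[Theorem B]{GM26}.

\begin{corollary}
The h-marks identify $\Pic(\catK(G;\bbZ))$ with the group of integer-valued functions on the subgroups of prime power order whose restriction to the $p$-subgroups lies in $\CF_b(G,p)$ for every $p$.
\end{corollary}

\begin{proof}
The groups $\Pic(\bbZ)$ and $\catM(G;\bbZ)$ are trivial, and each $\Spec(\bbZ/p)$ is a point. Apply Theorem~\ref{thm:B}.
\end{proof}

\end{document}
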